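\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\alg{\operatorname{alg}}

\begin{document}

\title{$F$-sets and self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short and self-contained proof is given of the theorem of Bell and Moosa that $F$-sets are $F$-automatic.
Here $F$ is an injective endomorphism of a finitely generated abelian group, and some power of $F$ admits a spanning set.
It is observed that every $F$-set belongs to a finite collection of sets, each a finite union of translates of $F$-images of members of the collection, and that an automaton can be read off from any such collection.
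No hypothesis on the endomorphisms $F^\delta-1$ is needed.
The $F$-normality of $F$-sets, and the consequences for the isotrivial Mordell-Lang problem, are also recovered.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
The subject of this note is the recognition by finite automata of the sets that occur in the isotrivial Mordell-Lang problem.
Let $G$ be a semiabelian variety over a finite field, $F$ its Frobenius endomorphism, and $\Gamma$ a finitely generated $F$-invariant subgroup.
Moosa and Scanlon~\cite{MS} proved that, once $F$ is replaced by a suitable power, the subvarieties of $G$ meet $\Gamma$ in \emph{$F$-sets}.
These are built by finite sums and unions from points, invariant subgroups, and the partial sums of series $\gamma+F^\delta\gamma+F^{2\delta}\gamma+\cdots$.
Derksen~\cite{derksen} later used automata to describe the zeros of linear recurrences in positive characteristic.
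Bell and Moosa~\cite{BM} connected the two descriptions by developing base-$F$ expansions in any finitely generated abelian group with an injective endomorphism $F$.
Their main theorem~\cite[Theorem~6.9]{BM} is that $F$-sets are $F$-automatic, provided that some power of $F$ has a suitable set of digits (a \emph{spanning set}) and that no $F^\delta-1$ is a zero divisor in $\mathbb Z[F]$.

The proof in~\cite{BM} first builds up a theory of automatic sets.
It compares different spanning sets and bases, constructs automata for the equality and the addition of expansions, and obtains closure under sums by projecting and taking quotients of languages.
Subgroups require a further argument, and so does the passage from $F$-cycles to $F^r$-cycles, which is where the hypothesis on $F^\delta-1$ enters.
Hawthorne~\cite[Theorem~2.54]{thesis} proved the theorem without that hypothesis, and for finitely generated $\mathbb Z[F]$-modules, by way of his theory of length functions (we follow the account of his thesis in~\cite{point}).
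Point~\cite{point} gave another argument, which starts from the automata for equality and addition and defines the translated sums of cycles by first-order formulas in an automatic structure.
For invariant sublattices there is also a recent treatment by norm estimates, due to Chiera and Safer~\cite[\S2]{CS}.

We give a proof that uses none of this machinery.
The idea is to take the sums before bringing in any automaton.
Call a set \emph{$F$-self-similar} if it belongs to a finite collection in which every member is a finite union of sets $a+FB$, with $B$ again in the collection.
Points, invariant subgroups and cycles each satisfy an evident equation of this kind.
Closure under sums is the identity
$$(a+FA)+(b+FB)=(a+b)+F(A+B),$$
and one passes from $F$ to $F^r$ by substituting the equations into themselves.
This is Section~\ref{sect-similar}.
In Section~\ref{sect-spanning} we check that a spanning set can be enlarged to contain any given finite set, and in Section~\ref{sect-auto} we write down the one automaton that is needed.
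The whole proof of the main theorem, which is Theorem~\ref{main} below, consists of Proposition~\ref{fset-similar}, Lemma~\ref{enlarge} and Proposition~\ref{similar-auto}.
It quotes nothing beyond the basic properties of the rank of an abelian group.

Several of the ingredients have precedents.
Our equations are the inflation functional equations of Lagarias and Wang~\cite{LW}, with multiplicities ignored.
For compact sets of reals, the relation between graph-directed equations and automata is studied in~\cite{CLR}.
Taking the states of an automaton to be sets, as we do, is the classical kernel construction (see~\cite{AS} and~\cite[Lemma~6.2]{BM}).
Translates of kernel sets, and unions of cosets, serve as states in~\cite[Propositions~6.3 and~6.8(e)]{BM}, and Lemma~\ref{enlarge} is a special case of~\cite[Lemma~5.6]{BM} with a shorter proof.
Our contribution is to apply self-similarity to the $F$-set as a whole, so that the other steps become unnecessary.

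The last two sections recover the remaining general results of~\cite{BM} on $F$-sets.
Section~\ref{sect-normal} shows that $F$-sets are $F$-normal, and Section~\ref{sect-ml} returns to algebraic groups.
For an effective approach to the Mordell-Lang problem that does not pass through~\cite{MS}, see Bell, Ghioca and Moosa~\cite{BGM}.

\bigskip
\section{$F$-sets are self-similar}
\label{sect-similar}

\noindent
Throughout, $\Gamma$ is a finitely generated abelian group and $F$ is an injective endomorphism of $\Gamma$.
We write $\omega$ for the set of nonnegative integers.

\begin{definition}[$F$-sets]
An \emph{$F$-cycle} is a set
$$C(\gamma;\delta):=\{\gamma+F^\delta\gamma+\cdots+F^{\ell\delta}\gamma:\ell<\omega\}$$
with $\gamma\in\Gamma$ and $\delta$ a positive integer.
The \emph{$F$-subsets} of $\Gamma$, or \emph{$F$-sets}, are the finite unions of finite sums of singletons, $F$-cycles, and subgroups $H\leq\Gamma$ with $FH\subseteq H$.
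\end{definition}

\begin{definition}[Self-similarity]
An \emph{$F$-system} is a finite collection $\mathcal A$ of subsets of $\Gamma$ such that each $A\in\mathcal A$ satisfies an equation
\begin{equation}
\label{system}
A=\bigcup_{i=1}^k\,(a_i+FA_i)
\end{equation}
with $k\geq0$, $a_i\in\Gamma$ and $A_i\in\mathcal A$.
A set is \emph{$F$-self-similar} if it belongs to an $F$-system.
\end{definition}

The unions need not be disjoint, and the equations need not determine the sets.
For instance, if $F$ is doubling on $\mathbb Z$ then both $\mathbb Z$ and $\omega$ satisfy $A=FA\cup(1+FA)$.

\begin{proposition}
\label{fset-similar}
Every $F$-subset of $\Gamma$ is $F$-self-similar.
\end{proposition}

\begin{proof}
A singleton $\{\gamma\}$ forms an $F$-system together with $\{0\}$, as $\{\gamma\}=\gamma+F\{0\}$ and $\{0\}=F\{0\}$.

A cycle $C=C(\gamma;\delta)$ satisfies
$$C=(\gamma+F\{0\})\cup\big(\gamma+F(F^{\delta-1}C)\big),$$
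so the sets $\{0\},C,FC,\dots,F^{\delta-1}C$ form an $F$-system.

If $H$ is an $F$-invariant subgroup then $FH\cong H$ has the same rank as $H$, and hence has finite index in $H$.
So $H$ is a finite union of cosets $a_i+FH$, and $\{H\}$ is an $F$-system.

Finally, suppose $\mathcal A$ and $\mathcal B$ are $F$-systems, and $A\in\mathcal A$ and $B\in\mathcal B$ have equations $A=\bigcup_i(a_i+FA_i)$ and $B=\bigcup_j(b_j+FB_j)$.
Then $\mathcal A\cup\mathcal B\cup\{A\cup B\}$ is an $F$-system.
So is the collection of all sums of a member of $\mathcal A$ and a member of $\mathcal B$, because
$$A+B=\bigcup_{i,j}\big(a_i+b_j+F(A_i+B_j)\big).$$
Thus self-similarity is preserved by finite unions and sums.
\end{proof}

\bigskip
\section{Spanning sets}
\label{sect-spanning}

\noindent
Let $\Phi$ be an injective endomorphism of $\Gamma$; in practice it will be a power of $F$.
For a word $w=x_0\cdots x_{n-1}$ whose letters are elements of $\Gamma$, put
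$$[w]_\Phi:=x_0+\Phi x_1+\cdots+\Phi^{n-1}x_{n-1},$$
the empty word having value $0$.
For $X\subseteq\Gamma$ we denote by $kX$ the $k$-fold sum $X+\cdots+X$, and by $\Phi^{-1}X$ the preimage of $X$.
Since $\Phi z\in X+\Phi y$ exactly when $z-y\in\Phi^{-1}X$, we have
\begin{equation}
\label{divide}
\Phi^{-1}(X+\Phi Y)=\Phi^{-1}X+Y\qquad\text{for all }X,Y\subseteq\Gamma.
\end{equation}

\begin{definition}[Spanning set]
A \emph{$\Phi$-spanning set} is a finite set $\Sigma\subseteq\Gamma$, with $0\in\Sigma$ and $-\Sigma=\Sigma$, such that
\begin{itemize}
\item[(S1)] every element of $\Gamma$ is $[w]_\Phi$ for some word $w\in\Sigma^*$;
\item[(S2)] $5\Sigma\subseteq\Sigma+\Phi\Sigma$;
\item[(S3)] $\Phi^{-1}(3\Sigma)\subseteq\Sigma$.
\end{itemize}
\end{definition}

This is~\cite[Definition~5.1]{BM} in the notation of sum sets.
As $\Phi$ is injective, (S3) is equivalent to condition~(v) there, and it implies condition~(ii).

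\begin{lemma}
\label{enlarge}
If a $\Phi$-spanning set exists, then every finite subset of $\Gamma$ is contained in one.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a $\Phi$-spanning set and put $\Sigma':=\Sigma+\Phi\Sigma$.
This set is finite and symmetric, and it contains $\Sigma$, so it satisfies (S1).
By (S2), (S3) and~(\ref{divide}),
\begin{align*}
5\Sigma'&=5\Sigma+\Phi(5\Sigma)\subseteq\Sigma'+\Phi\Sigma',\\
\Phi^{-1}(3\Sigma')&=\Phi^{-1}(3\Sigma)+3\Sigma\subseteq4\Sigma\subseteq\Sigma'.
\end{align*}
So $\Sigma'$ is a $\Phi$-spanning set.
Repeating this $n$ times gives a $\Phi$-spanning set containing $\Sigma+\Phi\Sigma+\cdots+\Phi^n\Sigma$.
These sums increase with $n$, and exhaust $\Gamma$ by (S1).
\end{proof}

\bigskip
\section{$F$-automaticity}
\label{sect-auto}

\noindent
A language is \emph{regular} if it is the set of words accepted by a finite automaton.
Words are read from left to right, so the least significant digit comes first.

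\begin{definition}[$F$-automatic]
Following~\cite[Definition~6.4]{BM}, a set $S\subseteq\Gamma$ is \emph{$F$-automatic} if there are $r>0$ and an $F^r$-spanning set $\Sigma$ for which the language $\{w\in\Sigma^*:[w]_{F^r}\in S\}$ is regular.
\end{definition}

\begin{proposition}
\label{similar-auto}
Suppose $S$ is $F$-self-similar, $r>0$, and $\Sigma$ is an $F^r$-spanning set.
Then $\{w\in\Sigma^*:[w]_{F^r}\in S\}$ is regular.
\end{proposition}

\begin{proof}
Put $\Phi:=F^r$ and let $\mathcal A$ be an $F$-system containing $S$.
Substituting the equations~(\ref{system}) into one another $r-1$ times shows that $\mathcal A$ is a $\Phi$-system.
Fix an equation $A=\bigcup_i(a_i+\Phi A_i)$ for each $A\in\mathcal A$.
By Lemma~\ref{enlarge} there is a $\Phi$-spanning set $\Theta$ containing all the differences $a_i-x$, where $a_i$ occurs in one of these equations and $x\in\Sigma$.

As states we take all unions, including the empty one, of sets $c+A$ with $c\in\Theta$ and $A\in\mathcal A$.
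There are finitely many.
The initial state is $S$, a state is accepting if it contains $0$, and the letter $x\in\Sigma$ sends the state $T$ to $\Phi^{-1}(T-x)$.
This is again a state.
Indeed, preimages commute with unions, and~(\ref{divide}) gives
$$\Phi^{-1}(c+A-x)=\bigcup_i\big(\Phi^{-1}\{c+(a_i-x)\}+A_i\big),$$
where $\Phi^{-1}\{c+(a_i-x)\}\subseteq\Phi^{-1}(2\Theta)\subseteq\Theta$ by (S3).

By induction on $n$, the state reached after reading a word $w$ of length $n$ is
$$S_w:=\{y\in\Gamma:[w]_\Phi+\Phi^ny\in S\}.$$
It contains $0$ if and only if $[w]_\Phi\in S$.
\end{proof}

\begin{theorem}
\label{main}
Let $F$ be an injective endomorphism of a finitely generated abelian group $\Gamma$, and suppose that $\Gamma$ has an $F^r$-spanning set for some $r>0$.
Then all $F$-subsets of $\Gamma$ are $F$-automatic.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{fset-similar} and~\ref{similar-auto}.
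\end{proof}

The next two remarks are not used elsewhere.

\begin{remark}
Conversely, $F$-automatic sets are $F$-self-similar.
Suppose an automaton witnesses the $F$-automaticity of $S$ with respect to $\Phi=F^r$ and $\Sigma$.
By (S1), the set $S_w$ defined above depends only on the state reached on input $w$, so there are finitely many such sets.
Also by (S1), $S_w=\bigcup_{x\in\Sigma}(x+\Phi S_{wx})$.
Hence the sets $F^jS_w$ with $0\leq j<r$ form an $F$-system containing $S$.
Together with Proposition~\ref{similar-auto}, this reproves that automaticity depends on neither $\Sigma$ nor $r$ (\cite[Proposition~6.3]{BM} and~\cite[Proposition~2.6]{hawthorne}).
\end{remark}

\begin{remark}
The proof also gives Hawthorne's more general form of the theorem.
His spanning sets have $3\Sigma$ in (S2) and $2\Sigma$ in (S3), and Lemma~\ref{enlarge} and Proposition~\ref{similar-auto} go through with these numbers.
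He also does not assume that $\Gamma$ is finitely generated as a group.
We used this only to see that $H/FH$ is finite, which can be shown as follows.
By (S1), $\Gamma$ is generated over $\mathbb Z[F]$ by the elements $x_1,\dots,x_m$ of $\Sigma$, and $\Gamma/F\Gamma$ is finite, say of order $n$.
Write $nx_i=F\sum_jP_{ij}x_j$ for a matrix $P$ over $\mathbb Z[F]$.
Then $\det(nI-FP)$ annihilates $\Gamma$, so $n^m\in F\mathbb Z[F]$.
As $\mathbb Z[F]$ is noetherian, $H/FH$ is a finitely generated abelian group.
It is killed by $n^m$, and so is finite.
\end{remark}

\bigskip
\section{$F$-normality}
\label{sect-normal}

\noindent
A regular language is \emph{sparse} if its number of words of length at most $n$ is bounded by a polynomial in $n$.
For a language $\mathcal L$ we write $[\mathcal L]_\Phi:=\{[w]_\Phi:w\in\mathcal L\}$.

\begin{definition}[$F$-normal]
As in~\cite[Definition~7.2]{BM}, a set is \emph{$F$-sparse} if it equals $[\mathcal L]_{F^r}$ for some $r>0$ and some sparse language $\mathcal L$ on an $F^r$-spanning set.
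A set is \emph{$F$-normal} if it differs in finitely many points from a finite union of sets $\gamma+T+H$, with $\gamma\in\Gamma$, $T$ an $F$-sparse set, and $H$ an $F$-invariant subgroup.
\end{definition}

The following contains~\cite[Theorem~7.4]{BM}.
As there, we add expansions digit by digit and enlarge the spanning set to hold the result.
For the closure of $F$-sparse sets under sums in general, see~\cite{thesis}.

\begin{theorem}
\label{normal}
Under the hypotheses of Theorem~\ref{main}, every $F$-subset of $\Gamma$ is a finite union of sets $T+H$ with $T$ an $F$-sparse set and $H$ an $F$-invariant subgroup.
In particular it is $F$-normal.
\end{theorem}

\begin{proof}
A sum of invariant subgroups is an invariant subgroup, so it is enough to show that $T=\{\gamma_0\}+C(\gamma_1;\delta_1)+\cdots+C(\gamma_d;\delta_d)$ is $F$-sparse.
Its summands are the sets $[\mathcal L_i]_F$ for the regular languages
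$$\mathcal L_0:=\gamma_00^*\qquad\text{and}\qquad\mathcal L_i:=(\gamma_i0^{\delta_i-1})^*\gamma_i0^*\quad(1\leq i\leq d).$$
Each of these has at most $n$ words of length $n$ and is closed under appending zeros.

Take as letters the matrices $(x_{ij})$, $0\leq i\leq d$, $0\leq j<r$, with entries among $0,\gamma_0,\dots,\gamma_d$.
Let $\mathcal M$ consist of those words which, when their letters are placed side by side, have $i$th row in $\mathcal L_i$ for every $i$.
Running automata for the $\mathcal L_i$ in parallel, $r$ steps at a time, shows that $\mathcal M$ is regular.
It has at most $(rn)^{d+1}$ words of length $n$.
Now replace each letter $(x_{ij})$ by $\sum_{i,j}F^jx_{ij}\in\Gamma$.
A letter-to-letter image of a regular language is regular and has no more words of any given length, so we obtain a sparse language $\mathcal L$.
By Lemma~\ref{enlarge} its letters lie in an $F^r$-spanning set.

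The base-$F^r$ value of a word of $\mathcal L$ is the sum of the base-$F$ values of the rows it came from.
Any words from $\mathcal L_0,\dots,\mathcal L_d$ can be padded with zeros to a common length divisible by $r$.
Hence $[\mathcal L]_{F^r}=T$.
\end{proof}

\bigskip
\section{Isotrivial Mordell-Lang}
\label{sect-ml}

\noindent
Now let $G$ be a commutative algebraic group over $\mathbb F_q$, identified with its points in a large algebraically closed field.
Let $F$ be the $q$-power Frobenius, which is injective, and let $\Gamma\leq G$ be a finitely generated $F$-invariant subgroup.
To apply our theorems we need a spanning set.
One is constructed in~\cite[Corollary~5.9]{BM} using heights.
We use instead the eigenvalue criterion of Hawthorne~\cite[\S3]{hawthorne}, reproving the direction we need.
This route is shorter, though less elementary, as it rests on the following classical results.

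\begin{fact}
\label{classical}
\begin{itemize}
\item[(a)] The identity component of $G$ is an extension, over $\mathbb F_q$, of an abelian variety $A$ by the product of a unipotent group $U$ and a torus~$T$.
The group $U$ has finite exponent, and $T$ splits over some $\mathbb F_{q^k}$.
\item[(b)] There is a nonzero $P\in\mathbb Z[t]$, all of whose complex roots have modulus $\sqrt q$, such that $P(F)=0$ on $A$.
\end{itemize}
\end{fact}

Part~(a) is Chevalley's theorem together with the structure of commutative linear groups (see~\cite{milne}), and part~(b) is due to Weil (see~\cite[\S21]{mumford}).

\begin{proposition}
\label{frobenius}
For some $r>0$ the group $\Gamma$ has an $F^r$-spanning set.
\end{proposition}

\begin{proof}
In the notation of Fact~\ref{classical}, $F^k=q^k$ on $T$.
So $e(F^k-q^k)P(F)=0$ on $G$, where $e$ is the exponent of $U$ times the number of components of $G$.
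Hence the eigenvalues of $F$ on $\Gamma\otimes\mathbb R$ have modulus $q$ or $\sqrt q$, and $F^{-n}\to0$ on this space.
Fix a norm on $\Gamma\otimes\mathbb R$ and write $|x|$ for the norm of the image of $x\in\Gamma$.
Balls in $\Gamma$ are finite, and there is $\Phi=F^r$ with $|\Phi x|\geq6|x|$ for all $x$.

As $\Phi\Gamma$ has finite index, we may choose $N$ so that $\Sigma:=\{x\in\Gamma:|x|\leq N\}$ meets all its cosets.
Every $x\in\Gamma$ can then be written as $x_0+\Phi y$ with $x_0\in\Sigma$ and $|y|\leq(|x|+N)/6$.
If $x\notin\Sigma$ then $|y|<|x|$, which gives (S1) by induction on $|x|$.
If $x\in5\Sigma$ then $y\in\Sigma$, which is (S2).
Finally $|\Phi y|\leq3N$ implies $|y|\leq N$, which gives (S3).
\end{proof}

Like Bell and Moosa, we pass from $F$-sets to subvarieties by the following theorem.

\begin{fact}[Moosa-Scanlon~{\cite[Theorem~7.8]{MS}}]
\label{ml}
If $G$ is semiabelian and $\Gamma\leq G(K)$ for a finitely generated regular extension $K$ of $\mathbb F_q$, then $X\cap\Gamma$ is an $F$-subset of $\Gamma$ for every closed subvariety $X\subseteq G$.
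\end{fact}

\begin{corollary}
The $F$-subsets of $\Gamma$ are $F$-automatic and $F$-normal.
If $G$ is semiabelian and $X\subseteq G$ is a closed subvariety, then $X\cap\Gamma$ is $F$-automatic, and it is $F^s$-normal for some $s>0$.
One can take $s=1$ when $\Gamma\leq G(K)$ for a finitely generated regular extension $K$ of $\mathbb F_q$.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{frobenius} and Theorems~\ref{main} and~\ref{normal}.
For the others, take a finitely generated $K/\mathbb F_q$ with $\Gamma\leq G(K)$, and let $K\cap\mathbb F_q^{\alg}=\mathbb F_{q^s}$.
Then $K$ is regular over $\mathbb F_{q^s}$, so $X\cap\Gamma$ is an $F^s$-set by Fact~\ref{ml}.
Apply the first assertion over $\mathbb F_{q^s}$, and note that $F^s$-automatic sets are $F$-automatic by definition.
\end{proof}

This gives Corollaries~6.10 and~7.5 of~\cite{BM}.
The last clause of the latter has to be read with the regularity hypothesis of Fact~\ref{ml}, from which it is deduced, since one cannot always take $s=1$.

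\begin{example}
Let $G$ be the restriction of scalars of $\mathbb G_m$ from $\mathbb F_{q^2}$ to $\mathbb F_q$.
Geometrically $G=\mathbb G_m^2$, with $F(x,y)=(y^q,x^q)$.
Take $X=\mathbb G_m\times\{1\}$ and $\Gamma=t^{\mathbb Z}\times t^{\mathbb Z}$ with $t$ transcendental.
Additively, $\Gamma=\mathbb Z^2$, $F(a,b)=(qb,qa)$ and $X\cap\Gamma=\mathbb Z\times\{0\}$.

A subgroup having a coset contained in $\mathbb Z\times\{0\}$ up to a finite set must itself lie in $\mathbb Z\times\{0\}$, so it is trivial if it is $F$-invariant.
Were $X\cap\Gamma$ an $F$-normal set, it would therefore be covered by a finite set and finitely many translates of $F$-sparse sets.
Now the class of $[w]_{F^r}$ modulo $F^{2n}\Gamma$ depends only on the first $2n$ letters of $w$.
A sparse language has only polynomially many prefixes of length at most $2n$, because each can be completed to a word of the language by boundedly many letters.
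So an $F$-sparse set meets polynomially many cosets of $F^{2n}\Gamma$, whereas $\mathbb Z\times\{0\}$ meets $q^{2n}$ of them.
Hence $X\cap\Gamma$ is not $F$-normal.
\end{example}

\bigskip
\end{document}
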